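\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=magenta,linkcolor=blue]{hyperref}

\newtheoremstyle{colon}{\medskipamount}{\medskipamount}{}{}{\bfseries}{:}{.5em}{}
\theoremstyle{colon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\calo}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
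\newcommand{\Proof}{\noindent{\bf Proof:}\ }
\newcommand{\pstep}{\noindent{\bf Proof. Step 1:}\ }
\newcommand{\step}[1]{\par\medskip\noindent{\bf Step #1:}\ }
\newcommand{\eop}{\ \rule{5pt}{5pt}\par\medskip}

\begin{document}

\begin{center}
{\Large\bf A short proof of filtrability for coherent sheaves\\[3mm]
on subvarieties in Hopf manifolds}\\[5mm]
Claude. Autonomous unpublished manuscript
\end{center}

{\scriptsize
\hspace{0.08\linewidth}
\begin{minipage}[t]{0.85\linewidth}
{\bf Abstract:}\\
Let $\gamma$ be an automorphism contracting a normal complex variety $X$
to a point $x$, and let $M=(X\backslash x)/\langle\gamma\rangle$.
Ornea and Verbitsky proved that, for $\dim M\geq 3$, every reflexive
coherent sheaf on $M$ is filtrable, and is a successive extension of
twisted pullbacks from a projective orbivariety. We give a short proof.
The Riesz decomposition of one compact operator shows that any
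equivariant coherent sheaf on $X$ is generated by a finite-dimensional
invariant space of sections. Once a sheaf has been extended over $x$ by
Siu's theorem, an invariant flag in this space gives the filtration.
The same generation statement, applied to ideal sheaves, identifies the
subquotients as twisted pullbacks. It also gives the GAGA theorem on $X$,
with no reflexivity assumption.
\end{minipage}
}

{\scriptsize\tableofcontents}

\section{Introduction}

\subsection{Contractions and subvarieties in Hopf manifolds}

The subject of this paper is a complex variety $X$ together with an
automorphism $\gamma$ which contracts it to a point $x$. Following
L.~Ornea and M.~Verbitsky (\cite{OV5}), we call $X$ {\bf a closed cone
variety} and $X_0:=X\backslash x$ {\bf an open cone variety}
(Definition \ref{cone}). The quotients $M=X_0/\langle\gamma\rangle$ are
the positive-dimensional normal subvarieties of Hopf manifolds. Our aim is
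a short proof of the main theorem of \cite{OV5}, which describes the
reflexive sheaves on $M$.

For smooth $X$, the contraction is polynomial in suitable coordinates, by
the Poincar\'e--Dulac theorem. Subvarieties of Hopf manifolds were studied
by Ma.~Kato (\cite{Ka}, 1979). Ornea and Verbitsky met them in locally
conformally K\"ahler geometry. They used the compactness of $\gamma^*$ to
embed $M$ in a linear Hopf manifold (\cite{OV1,OV2}), and showed that $X$
is an affine cone when $X_0$ is smooth (\cite{OV3}). In singularity
theory, C.~Favre and M.~Ruggiero proved that a normal surface singularity
with a contracting automorphism is quasi-homogeneous (\cite{FR}).
K.~Morvan extended this to all singularities (\cite{Morv}).

\subsection{Coherent sheaves and filtrability}

A coherent sheaf is {\bf filtrable} when it is a successive extension of
coherent sheaves of rank $\leq 1$. On non-algebraic surfaces, Hopf surfaces
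included, many vector bundles are not filtrable (\cite{BP,Mora}).
D.~Mall showed that a bundle on a Hopf manifold is filtrable if its
pullback to $\C^n\backslash 0$ is trivial (\cite{Ma1}). Verbitsky used the
Kobayashi--Hitchin correspondence to show that all coherent sheaves on a
diagonal Hopf manifold of dimension $\geq 3$ are filtrable
(\cite{Ve1,Ve2}).

The general case was settled in \cite{OV5}. There, the sheaf is first
extended from $X_0$ to $X$ by Siu's theorem. It is then made algebraic,
using the formal Poincar\'e--Dulac theorem, an algebraization theorem for
modules over complete rings, and a density theorem for sections of
Fr\'echet sheaves. Next, the action of $\gamma$ on the sheaf is extended
to an algebraic group, and twists of suitable subquotients are descended
to a projective orbivariety $Z=X_0/\C^*$. Filtrability is finally deduced
from the projectivity of $Z$.

We keep the first step, a classical theorem in which $\gamma$ plays no
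role. All the other steps are replaced by Theorem \ref{generation}: an
equivariant coherent sheaf $\F$ on $X$ is generated by a
finite-dimensional invariant space of sections. A basis of this space in
which $\gamma$ is triangular gives the filtration.

Two remarks make the proof of Theorem \ref{generation} short. First, by
Nakayama's lemma we only need an invariant space mapping onto the fibre of
$\F$ at $x$. The Riesz decomposition for the characteristic polynomial of
the action on this fibre provides one, so no density statement is needed.
Second, the action lifts near $x$ to a free sheaf covering $\F$. The only
Banach space that appears is therefore a space of bounded holomorphic
functions. The proof of filtrability is complete at the end of
Section \ref{sec_filtr}, before any algebraic structure, $\C^*$-action or
orbivariety has been introduced. The subquotients are twisted structure
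sheaves of invariant subspaces. To see that they come from $Z$, it is enough
to find homogeneous equations for these subspaces, and no descent theorem
is needed (Section \ref{sec_cones}).

Several ingredients are borrowed. Montel's theorem and the theory of
compact operators were applied to contractions in \cite{OV1,OV2} for
functions, in \cite{Ma2,OV4} for bundles with trivial pullback, and in
\cite[Theorem 9.3]{OV5} for coherent sheaves. The continuation of sections
by their functional equation is a classical device, used in
\cite[Theorem 9.6]{OV5}. Invariant flags of sections occur at the last
stage of \cite{OV5}, in the proofs of Theorem 11.26 and Claim 11.29.
For invariant ideals of convergent power series, a triangular system of
generators was obtained from the Poincar\'e--Dulac normal form in
\cite[Theorem 4.1]{Morv}. The Taylor series argument and the use of the
Zariski closure in Proposition \ref{equations} come from \cite{OV3}.

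\subsection{Main results}

We list the results, with pointers to their proofs. The main theorem is
the following form of \cite[Theorem 11.26, Corollary 11.30]{OV5}.
In it, $L_\lambda$ is the trivial line bundle with the action of $\gamma$
multiplied by $\lambda\in\C^*$, and $\pi:X_0\to Z$ is the quotient map of
Theorem \ref{intro_cone}.

\begin{theorem}\label{main}
Let $(X_0,\gamma)$ be an open cone variety of dimension $\geq 3$, and $\F$
a $\gamma$-equivariant reflexive coherent sheaf on $X_0$. Then there is a
filtration $0=\F_0\subset\dots\subset\F_k=\F$ by $\gamma$-equivariant
coherent subsheaves such that
\begin{description}
\item[(i)] each $\F_i/\F_{i-1}$ has rank $\leq 1$;
\item[(ii)] each $\F_i/\F_{i-1}$ is equivariantly isomorphic to
$L_{\lambda_i}\otimes\pi^*\calo_{Z_i}$, where $\lambda_i\in\C^*$ and $Z_i$
is a $\gamma$-invariant closed subspace of the orbivariety $Z$.
\end{description}
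A filtration satisfying (i) exists even if $\F$ is not reflexive.
\end{theorem}
\Proof Theorems \ref{filtrable} and \ref{pullback}. \eop

Everything is deduced from the next statement, which holds in any
dimension.

\begin{theorem}
A $\gamma$-equivariant coherent sheaf on a closed cone variety is generated
by a finite-dimensional $\gamma$-invariant space of global sections.
\end{theorem}
\Proof Theorem \ref{generation}. \eop

We also recover the description of cone varieties and the GAGA theorem for
closed cones given in \cite{OV5}. The latter is proved there for reflexive
sheaves. The formal analogues \cite[Theorems 1.1, 1.2]{OV5} are not needed,
and we do not treat them.

\begin{theorem}\label{intro_cone}
A closed cone variety $X$ is isomorphic to an algebraic subvariety of some
$\C^n$, with $\gamma$ induced by a linear contraction. There is a proper
$\C^*$-action on $X_0$, commuting with $\gamma$, such that $Z=X_0/\C^*$ is
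a projective orbivariety and $X_0$ is the space of non-zero vectors in an
ample line bundle on $Z$.
\end{theorem}
\Proof Theorem \ref{embedding} and Subsection \ref{sub_action}. \eop

\begin{theorem}
A $\gamma$-equivariant coherent analytic sheaf on the affine variety $X$
has a unique $\gamma$-invariant algebraic structure whose global sections
are all $\gamma$-finite (Definition \ref{finite}).
\end{theorem}
\Proof Theorem \ref{gaga}. \eop

\section{Cone varieties}

\subsection{Contractions and equivariant sheaves}

In this subsection we fix the terminology. A {\bf variety} is a reduced
complex space. Closed {\bf subspaces} may be non-reduced or empty.
Conditions on the dimension of a variety or on the (generic) rank of a
sheaf are imposed on every irreducible component of the variety.

\begin{definition}\label{cone}
Let $\gamma$ be an automorphism of a positive-dimensional variety $X$,
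fixing a point $x$. It is {\bf a contraction} if, given a compact set
$D\subset X$ and a neighbourhood $U$ of $x$, one has $\gamma^k(D)\subset U$
for all large $k$. If, in addition, $X_0:=X\backslash x$ is normal, then
$X$ is {\bf a closed cone variety} and $X_0$ {\bf an open cone variety}.
We write $\m$ for the maximal ideal of $\calo_{X,x}$.
\end{definition}

\begin{example}\label{hopf}
{\bf A Hopf manifold} is a quotient
$H=(\C^n\backslash 0)/\langle\gamma\rangle$, where $\gamma$ is a
contraction of $\C^n$ to $0$. Let $M\subset H$ be a normal closed subvariety
of positive dimension, and $X_0$ its preimage in $\C^n\backslash 0$. By the
Remmert--Stein theorem, $X_0\cup\{0\}$ is analytic. Thus $X_0$ is an open
cone variety, and $M=X_0/\langle\gamma\rangle$.
\end{example}

\begin{definition}
A coherent sheaf $\F$ on $X$ or on $X_0$ is {\bf $\gamma$-equivariant} if
it is equipped with linear bijections $T:\F(U)\to\F(\gamma^{-1}U)$ for all
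open $U$, compatible with restrictions and such that
$T(fs)=(f\circ\gamma)\,Ts$ for $f\in\calo(U)$. A subsheaf, or a space of
sections, is {\bf invariant} if $T$ maps it onto itself.
\end{definition}

On $\calo$ we take $Tf=f\circ\gamma$. The same sheaf with
$Tf=\lambda\cdot(f\circ\gamma)$ is denoted by $L_\lambda$. A closed
subspace is invariant if its ideal sheaf is.

A compact set $D\subset X_0$ is disjoint from $\gamma^k(D)$ for all large
$k$. Hence $X_0\to M=X_0/\langle\gamma\rangle$ is a covering, and coherent
sheaves on $M$ correspond to equivariant coherent sheaves on $X_0$.

\begin{remark}\label{support}
An equivariant coherent sheaf on $X$ with zero stalk at $x$ is zero.
Indeed, its support is closed and invariant, and every orbit converges
to $x$.
\end{remark}

\subsection{The theorems of Montel, Riesz and Siu}

Apart from the basic theory of coherent sheaves, the proof of filtrability
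uses three classical results. All three are used in \cite{OV5} as well.

\begin{theorem}[Montel; {\cite[Chapter V, \S 6]{GR}}]\label{montel}
The bounded holomorphic functions on a variety form a Banach space under
the sup norm. Every bounded sequence in this space has a subsequence
converging uniformly on compact sets.
\end{theorem}

\begin{theorem}[F.~Riesz; {\cite[(11.3.3)]{Di}}]\label{riesz}
Let $P$ be an operator on a Banach space $B$ such that $P-c\Id$ is compact
for some $c\neq 0$. Then, for some $m\geq 1$, the space $\ker P^m$ is
finite-dimensional and $B=\ker P^m\oplus\im P^m$.
\end{theorem}

\begin{theorem}[Siu, \cite{Si}; see also \cite{Tr,FG}]\label{siu}
Let $Y$ be a normal variety, $S\subset Y$ a closed analytic subset of
codimension $\geq 3$, and $j:Y\backslash S\to Y$ the inclusion. If $\F$ is
a reflexive coherent sheaf on $Y\backslash S$, then $j_*\F$ is coherent.
\end{theorem}

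\section{Equivariant coherent sheaves on cone varieties}\label{sec_filtr}

In this section we prove the generation theorem and deduce filtrability
from it.

\subsection{An invariant space of generators}

\begin{theorem}\label{generation}
Let $\F$ be an equivariant coherent sheaf on a closed cone variety $X$.
Then $\F$ is generated by a finite-dimensional invariant subspace of
$H^0(X,\F)$.
\end{theorem}

\pstep We lift $T$ to an operator which has a compact power.
Choose sections $e_1,\dots,e_r$ near $x$ which generate $\F_x$. On a small
relatively compact open neighbourhood $V$ of $x$ we have
$Te_j=\sum_i a_{ij}e_i$, where $a=(a_{ij})$ is a matrix of bounded
holomorphic functions. Put
\[
U:=\bigcap_{k\geq 0}\gamma^{-k}(V).
\]
All but finitely many of the sets $\gamma^{-k}(V)$ contain $V$, so $U$ is an
open neighbourhood of $x$. Since $U\subset\gamma^{-1}(U)$, the map $T$
followed by restriction is an endomorphism of $\F(U)$, which we denote
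by $T_U$.

Let $B$ be the Banach space of bounded holomorphic maps $U\to\C^r$. Define
\[
K:B\to B,\quad Ku=a\cdot(u\circ\gamma),\qquad\qquad
\varphi:B\to\F(U),\quad \varphi(u)=\sum_i u_ie_i .
\]
Then $\varphi K=T_U\varphi$. Choose $N\geq 1$ with
$\gamma^N(\overline U)\subset U$. We have $K^Nu=a_N\cdot(u\circ\gamma^N)$
for a bounded matrix $a_N$. By Theorem \ref{montel}, a bounded sequence in
$B$ has a subsequence converging uniformly on the compact set
$\gamma^N(\overline U)$. Therefore $K^N$ is compact.

\step{2} We find an invariant space of sections over $U$ which generates
$\F_x$. The map $T$ induces an automorphism of the finite-dimensional space
$J:=\F_x/\m\F_x$. Let $p$ be the characteristic polynomial of $T^N$ on $J$.
Since $p(0)\neq 0$, Theorem \ref{riesz} applies to $P:=p(K^N)$ and gives
\[
B=\ker P^m\oplus\im P^m,\qquad \dim\ker P^m<\infty .
\]
The map $B\to J$ induced by $\varphi$ is surjective, already on the
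constant maps. It vanishes on $\im P$, because $p(T^N)=0$ on $J$. Hence the
finite-dimensional space
\[
W:=\varphi(\ker P^m)\subset\F(U)
\]
maps onto $J$, and generates $\F_x$ by Nakayama's lemma. As $K$ commutes
with $P$, we have $T_U(W)\subset W$. The operator $C:=T_U|_W$ is invertible,
since $p(C^N)^m=0$ and $p(0)\neq 0$.

\step{3} We extend $W$ to $X$. The open sets $\gamma^{-k}(U)$, $k\geq 0$,
increase and cover $X$. For $s\in W$, put
\[
s_k:=T^k(C^{-k}s)\in\F(\gamma^{-k}U).
\]
Applying $T^k$ to the identity $T(C^{-k-1}s)|_U=C^{-k}s$, we see that
$s_{k+1}$ extends $s_k$. The $s_k$ therefore define a global section
$\hat s$ extending $s$. It depends linearly on $s$, and
$T\hat s=\widehat{Cs}$ because $Ts_k=(Cs)_{k+1}$. Thus the sections
$\hat s$ form a finite-dimensional invariant space $\hat W$. The
equivariant coherent sheaf $\F/\calo_X\hat W$ has zero stalk at $x$, so it
is zero by Remark \ref{support}. \eop

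\subsection{Filtrability}

\begin{corollary}\label{flag}
An equivariant coherent sheaf $\F$ on a closed cone variety $X$ has a
filtration $0=\F_0\subset\dots\subset\F_k=\F$ by invariant coherent
subsheaves, with equivariant isomorphisms
\[
\F_i/\F_{i-1}\cong L_{\lambda_i}\otimes\calo_{Y_i},
\]
where $\lambda_i\in\C^*$ and the $Y_i\subset X$ are invariant closed
subspaces.
\end{corollary}

\Proof In the space given by Theorem \ref{generation}, choose a basis
$s_1,\dots,s_k$ in which $T$ is triangular:
$Ts_i\in\lambda_is_i+\langle s_1,\dots,s_{i-1}\rangle$. Let $\F_i$ be the
subsheaf generated by $s_1,\dots,s_i$. It is coherent and invariant. The map
$f\mapsto fs_i$ is an equivariant surjection
$L_{\lambda_i}\to\F_i/\F_{i-1}$. Its kernel is an invariant coherent ideal,
which defines $Y_i$. \eop

\begin{theorem}\label{filtrable}
Let $\F$ be an equivariant coherent sheaf on an open cone variety $X_0$ of
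dimension $\geq 3$. Then $\F$ has a finite filtration by invariant coherent
subsheaves with subquotients of rank $\leq 1$. If $\F$ is reflexive, the
subquotients can be taken of the form
$L_{\lambda_i}\otimes\calo_{Y_i}|_{X_0}$, where the $Y_i\subset X$ are
invariant closed subspaces.
\end{theorem}

\Proof Let $\F$ be reflexive, and let $j:X_0\to X$ be the inclusion. The
sheaf $j_*\F$ is coherent by Theorem \ref{siu}. (If $X$ is not normal at
$x$, apply that theorem on the normalization, and take the direct image
under the finite map to $X$.) It is equivariant, because
$j_*\F(U)=\F(U\backslash x)$ and $\gamma(x)=x$. Apply Corollary \ref{flag}
to $j_*\F$ and restrict to $X_0$. The subquotients are quotients of line
bundles, so they have rank $\leq 1$.

For arbitrary $\F$, filter the reflexive sheaf $\F^{**}$ in this way, and
take preimages under $\F\to\F^{**}$. The preimage of $0$ is the torsion of
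$\F$, which has rank $0$. The remaining subquotients embed in those of
$\F^{**}$. \eop

By Example \ref{hopf}, it follows that every coherent sheaf on a normal
subvariety of dimension $\geq 3$ in a Hopf manifold is filtrable.

\section{Cone varieties and projective orbivarieties}\label{sec_cones}

In this section we construct $\pi:X_0\to Z$ and prove
Theorem \ref{main} (ii). For this we apply Theorem \ref{generation} to two
kinds of ideal sheaves: that of $x$ in $X$, and those of invariant
subspaces in $\C^n$.

\subsection{Embedding in a linear Hopf manifold}

\begin{theorem}\label{embedding}
Let $X$ be a closed cone variety. Then there are a closed embedding
$\Phi:X\to\C^n$ and $A\in\GL(n,\C)$, with all eigenvalues of modulus $<1$,
such that $\Phi\circ\gamma=A\circ\Phi$. In particular, $M$ embeds in the
Hopf manifold $(\C^n\backslash 0)/\langle A\rangle$.
\end{theorem}

\pstep By Theorem \ref{generation}, the ideal sheaf of $x$ is generated by
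a finite-dimensional invariant space $E$ of functions. A basis of $E$
defines a map $\Phi:X\to\C^n$ with $\Phi^{-1}(0)=\{x\}$ and
$\Phi\circ\gamma=A\circ\Phi$, where $A$ is invertible and has the same
eigenvalues as $T|_E$. If $f\in E$ is an eigenvector with eigenvalue
$\alpha$, then $\alpha^kf(y)=f(\gamma^ky)$ tends to $f(x)=0$ for all $y$.
Hence $|\alpha|<1$.

The components of $\Phi$ generate $\m$, so $\Phi$ embeds a neighbourhood
$U$ of $x$. Since $\Phi=A^{-k}\circ\Phi\circ\gamma^k$, it also embeds each
$\gamma^{-k}(U)$. Any two points lie in one of these sets, so $\Phi$ is an
injective immersion.

\step{2} It remains to check that $\Phi$ is proper. Let $D$ be a compact
neighbourhood of $x$. The compact set
$Q:=\gamma^{-1}(D)\backslash\operatorname{int}D$ does not contain $x$, so
$|\Phi|\geq\varepsilon>0$ on $Q$. For $y\notin D$, take the least $k\geq 0$
with $\gamma^{k+1}y\in D$. Then $\gamma^ky\in Q$, and
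$\varepsilon\leq\|A^k\|\,|\Phi(y)|$. As $\|A^k\|\to 0$, a bound on
$|\Phi(y)|$ gives a bound on $k$, and confines $y$ to a finite union of the
compact sets $\gamma^{-k}(Q)$. \eop

\subsection{The $\C^*$-action and its quotient}\label{sub_action}

From now on, $X\subset\C^n$ and $\gamma=A|_X$. Let $\G$ be the Zariski
closure of $\langle A\rangle$ in $\GL(n,\C)$. It is a commutative group.

\begin{proposition}\label{equations}
\leavevmode
\begin{description}
\item[(i)] The ideal sheaf of an $A$-invariant closed analytic subspace of
$\C^n$ is generated by a finite-dimensional $\G$-invariant space of
polynomials.
\item[(ii)] In suitable linear coordinates, $\G$ contains a subgroup
$\{\diag(t^{w_1},\dots,t^{w_n})\mid t\in\C^*\}$, where the $w_i$ are
positive integers with no common factor.
\end{description}
\end{proposition}

\pstep By Theorem \ref{generation} for $(\C^n,A)$, the ideal sheaf is
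generated by a finite-dimensional invariant space $W$ of entire functions.
Let $p$ be the characteristic polynomial of $T|_W$. As $A$ is linear,
$p(T)$ kills each homogeneous Taylor component of each $f\in W$. The
eigenvalues of $T$ on forms of degree $d$ tend to $0$ as $d\to\infty$, and
$p(0)\neq 0$. Hence $p(T)$ is injective on forms of large degree, and $W$
consists of polynomials. The stabilizer of $W$ in $\GL(n,\C)$ is a Zariski
closed subgroup containing $A$, so it contains $\G$. This proves (i).

\step{2} Choose coordinates in which the semisimple part of $A$ is
$A_s=\diag(\alpha_1,\dots,\alpha_n)$, and put
$\Lambda:=\{m\in\Z^n\mid\prod\alpha_i^{m_i}=1\}$. An algebraic group
contains the semisimple parts of its elements, and a closed group of
diagonal matrices is defined by the characters which are trivial on it
(\cite[\S\S 15.3, 16.1]{Hu}). So $\G$ contains every invertible
$\diag(t_1,\dots,t_n)$ with $\prod t_i^{m_i}=1$ for all $m\in\Lambda$.
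It is therefore enough to solve the system
\[
\sum_i m_iw_i=0,\qquad m\in\Lambda,
\]
in positive integers. The system has integer coefficients and the positive
real solution $w_i=-\log|\alpha_i|$. Hence it has a positive rational
solution, which we rescale. \eop

Fix any subgroup as in (ii), and denote it by $\C^*_Z$. It commutes with
$A$ and acts properly on $\C^n\backslash 0$. The quotient is the weighted
projective space $\mathbb P(w)$. This is a projective orbifold with an ample
orbifold line bundle $\calo(1)$, and $\C^n\backslash 0$ is the space of
non-zero vectors in $\calo(-1)$ (\cite{Do}, \cite[\S 2]{RT}). Inversion in
the fibres identifies it with the space of non-zero vectors in $\calo(1)$.

By (i), $X$ is defined by weighted homogeneous polynomials. Thus
$Z:=X_0/\C^*_Z$ is a closed subvariety of $\mathbb P(w)$, on which $\gamma$
acts, and $X_0$ is the space of non-zero vectors in $\calo(1)|_Z$.
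As in \cite{OV5}, we give $Z$ the {\bf orbivariety} structure induced from
$\mathbb P(w)$. This proves Theorem \ref{intro_cone}.

Explicitly, the charts of $Z$ are the slices $S_i:=X\cap\{z_i=1\}$, with
the action of the group $\mu_{w_i}\subset\C^*_Z$ of $w_i$-th roots of
unity. The map
\[
q_i:\C^*\times S_i\to X\cap\{z_i\neq 0\},\qquad q_i(t,s)=t\cdot s,
\]
is an unramified covering with group $\mu_{w_i}$, on which $\pi:X_0\to Z$
is given by the projection to $S_i$. A coherent sheaf on $Z$ is a compatible
system of $\mu_{w_i}$-equivariant coherent sheaves on the $S_i$. Closed
subspaces of $Z$ and the functor $\pi^*$ are defined in the same charts.

\subsection{The subquotients are twisted pullbacks}

\begin{theorem}\label{pullback}
Let $Y\subset X$ be an invariant closed subspace. Then there is a
$\gamma$-invariant closed subspace $Z_Y\subset Z$ such that
$\calo_Y|_{X_0}\cong\pi^*\calo_{Z_Y}$ as equivariant sheaves.
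\end{theorem}

\Proof Let $W$ be the space of equations of $Y\subset\C^n$ given by
Proposition \ref{equations} (i). Being $\C^*_Z$-invariant, it is the sum of
its subspaces $W_d$ of weighted homogeneous polynomials of degree $d$.
These polynomials define a closed subspace $Z_Y\subset Z$, which is
$\gamma$-invariant because $A$ preserves each $W_d$. For $f\in W_d$ we have
$f(q_i(t,s))=t^df(s)$, and $t$ is a unit. Hence $Y\cap X_0$ and
$\pi^{-1}(Z_Y)$ have the same ideal sheaf. The two sheaves in the statement
are thus the same quotient of $\calo_{X_0}$, with the action of $\gamma$
induced from $\calo_{X_0}$. \eop

Applying this to the subspaces $Y_i$ of Theorem \ref{filtrable} completes
the proof of Theorem \ref{main}. Applying it to those of
Corollary \ref{flag} gives the same conclusion, in any dimension, for the
restriction to $X_0$ of any equivariant coherent sheaf on $X$. This is
\cite[Theorem 11.26]{OV5} without its auxiliary hypotheses.

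\section{GAGA for closed cone varieties}

The GAGA theorem was not used above. In this section we show that it too
follows from Theorem \ref{generation}.

\subsection{$\gamma$-finite sections}

\begin{definition}\label{finite}
A vector in a space on which $T$ acts is {\bf $\gamma$-finite} if it lies
in a finite-dimensional invariant subspace. For an equivariant coherent
sheaf $\F$ on $X$, let $\Gamma(\F)$ be the space of its $\gamma$-finite
global sections. It is a module over the ring $R:=\Gamma(\calo_X)$.
\end{definition}

\begin{proposition}\label{all_finite}
Let $E\subset H^0(X,\calo_X)$ and $W\subset H^0(X,\F)$ be
finite-dimensional invariant spaces which generate $\m$ and $\F_x$,
respectively. Then $\Gamma(\F)=\C[E]\cdot W$, where $\C[E]$ is the algebra
of functions generated by $E$. In particular, $R=\C[E]$.
\end{proposition}

\Proof The space $\C[E]\cdot W$ is a union of finite-dimensional invariant
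spaces. So it lies in $\Gamma(\F)$, and both spaces are direct sums of
generalized eigenspaces of $T$. Let $s\in\Gamma(\F)$ be a generalized
eigenvector, with eigenvalue $\lambda\neq 0$. We show that
$s\in\C[E]\cdot W$.

The space $\m^l\F_x/\m^{l+1}\F_x$ is a quotient of $\Sym^lE\otimes W$. The
eigenvalues of $T|_E$ have modulus $<1$, as in the proof of
Theorem \ref{embedding}. Hence there is $k$ such that $\lambda$ is not an
eigenvalue on $\m^l\F_x/\m^{l+1}\F_x$ for any $l\geq k$.

The map $\C[E]\cdot W\to\F_x/\m^k\F_x$ is surjective, hence surjective on
generalized $\lambda$-eigenspaces. After subtracting an element of
$\C[E]\cdot W$, we may thus assume that the germ of $s$ lies in $\m^k\F_x$.
By the choice of $k$, it then lies in every $\m^l\F_x$, and is zero by
Krull's intersection theorem. The sections $T^is$ now generate an invariant
coherent subsheaf with zero stalk at $x$, so $s=0$ by
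Remark \ref{support}. \eop

\subsection{The GAGA theorem}

Call $N$ {\bf an admissible module} if it is a finitely generated
$R$-module with a linear bijection $T$ such that
$T(fv)=(f\circ\gamma)\,Tv$ and every $v\in N$ is $\gamma$-finite.

\begin{theorem}\label{gaga}
Let $X$ be a closed cone variety.
\begin{description}
\item[(i)] There is a unique structure of an affine variety on $X$ for
which $\gamma$ belongs to a linear algebraic group acting on $X$. Its ring
of regular functions is $R$.
\item[(ii)] The functors $\F\mapsto\Gamma(\F)$ and
$N\mapsto N\otimes_R\calo_X$ are inverse equivalences between equivariant
coherent analytic sheaves on $X$ and admissible modules.
\end{description}
\end{theorem}

\pstep By Proposition \ref{equations} (i), $X\subset\C^n$ is algebraic and
$\G$-invariant, which gives existence. Let $R'$ be the ring of regular
functions of any structure as in (i). An algebraic group acts locally
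finitely on regular functions (\cite[\S 8.6]{Hu}), so $R'\subset R$.
The maximal ideal of $x$ in $R'$ is then generated by a finite-dimensional
invariant space $E$, which also generates $\m$. By
Proposition \ref{all_finite}, $R=\C[E]\subset R'$.

\step{2} By Theorem \ref{generation} and Proposition \ref{all_finite}, the
module $\Gamma(\F)=RW$ is admissible. The functor $\Gamma$ is left exact.
It also preserves surjections, because a surjection of sheaves takes a
generating space $W$ to a generating space. So both functors are right
exact.

Call $W\otimes_\C\calo_X$ and $W\otimes_\C R$ free objects, where $W$ is any
finite-dimensional space with an automorphism. By
Proposition \ref{all_finite}, the natural maps
\[
\Gamma(\F)\otimes_R\calo_X\to\F,\qquad N\to\Gamma(N\otimes_R\calo_X)
\]
are isomorphisms on free objects. In both categories, every object is the
cokernel of a morphism of free objects. For sheaves this is
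Theorem \ref{generation} applied twice. For modules it follows from the
definition, since $R$ is Noetherian. By right exactness, the natural maps
are always isomorphisms. \eop

\begin{remark}
The $\gamma$-finiteness condition in (ii) cannot be dropped. Take $X=\C^n$,
$\gamma(z)=z/2$, and $N=R^2$ with
$T(u,v)=(z_1\cdot(u\circ\gamma)+v\circ\gamma,\ u\circ\gamma)$. Then
$T^k(1,0)$ has degree $k$. Hence $N$ and $\Gamma(N\otimes_R\calo_X)$ define
two different invariant algebraic structures on the same sheaf. This is a
module version of an example of D.~Korshunov (\cite{Ko}, see
\cite[\S 6.2]{OV5}).
\end{remark}

\end{document}
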